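# Logarithmic-precision computation of bright and dark soliton spectra in the discrete nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues that decide the stability of bright and dark solitons of the discrete nonlinear Schrödinger equation are exponentially small in the lattice spacing $h$. They have recently been computed with a number of digits proportional to $1/h$, by a method that fails for the onsite dark soliton when $h<0.9$. We show that neither limitation is intrinsic. By moving the soliton centre into the complex plane, we obtain the translational eigenvalue of all four solitons with relative error $\delta$, using $2\log_{10}(1/\delta)+O(\log(1/h))$ digits and $O(h^{-1}\log^2(1/(h\delta)))$ operations. This is proved, rounding errors included, for small $h$ and $\delta\ge e^{-9/h}$. The scheme also resolves the much smaller real part of the onsite dark eigenvalue. We prove that Neumann truncation cannot do so reliably, at any precision, until the number of sites exceeds an explicit threshold of order $h^4e^{\sqrt2\pi^2/h}$.

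## 1. Introduction

The discrete nonlinear Schrödinger (DNLS) equation is a standard model for waveguide arrays and for condensates in optical lattices [2]. Its bright and dark solitons are either *onsite* or *intersite*. The two types merge as the spacing $h$ tends to zero, and the *translational eigenvalue* that distinguishes their stability becomes exponentially small.

Kapitula and Kevrekidis [3] identified the scale of this eigenvalue for bright solitons. Prefactors were later derived by formal exponential asymptotics by Adriano *et al.* [4], by Lustri, Kevrekidis and Chapman [5], and by Lustri, Kevrekidis and Pelinovsky [6]. Kusdiantara, Adriano and Susanto [1] tested these predictions on truncated lattices in multiprecision arithmetic. Their method needs a number of digits proportional to $1/h$, and they conclude that the precision has to match the size of the eigenvalue. For the onsite dark soliton they obtained no reliable values below $h=0.9$, even with 1000 digits. Finite lattices can stabilize this soliton in narrow windows, as Johansson and Kivshar observed numerically [7]; see also [8].

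The stationary DNLS equation is an area-preserving map, and the small eigenvalue measures the splitting of its separatrices. Since Lazutkin's work [9], such splittings have been analysed by continuing the separatrices to complex time; see [10, 11, 12] for rigorous results. Their numerical evaluation has relied on up to thousands of digits [13, 14]. Here we use complex continuation as a numerical device, much as one chooses a contour to avoid cancellation in a Cauchy integral [15].

The results are as follows.

1. We give a scheme with a complete error analysis that computes all four translational eigenvalues with $O(\log(1/(h\delta)))$ digits (Theorem 1). This order is optimal.
2. The scheme gives the growth rate of the onsite dark soliton for all small $h$. Its leading term is $\sqrt2$ times the value predicted in [6] (Section 3.3).
3. We determine the growth rate of that soliton on large Neumann lattices, including the shape of the stability windows and the size at which they close (Theorem 3).

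Section 2 sets up the problem. Section 3 states the scheme and proves the results, and Section 4 concludes. The complex-analytic and rounding estimates are in the appendices.

## 2. Mathematical Formulation

We consider
$$i\dot\psi_j+h^{-2}\Delta\psi_j+\sigma|\psi_j|^2\psi_j=0,\qquad \Delta\psi_j=\psi_{j+1}-2\psi_j+\psi_{j-1},$$
with $\sigma=1$ (bright) or $\sigma=-1$ (dark). Throughout, $h$ is small, and $c,C$ are positive constants independent of $h$. We write $O^*(a)$ for a quantity bounded by $h^{-C}|a|$.

### 2.1. Standing waves

Real profiles with $\psi_j=e^{i\sigma\,\mathrm{time}}\phi_j$ satisfy
$$\Delta\phi=h^2f(\phi),\qquad f(u)=\sigma(u-u^3).\tag{1}$$
Put $m=1$ in the bright case and $m=2$ in the dark case. Define $\varepsilon=h/\sqrt m+O(h^3)$ and $E$ by
$$2\cosh(m\varepsilon)-2=mh^2,\qquad E=e^{-\pi^2/\varepsilon}\le e^{-\pi^2/h}.$$
Let $\nu=0$ (onsite) or $\nu=\frac12$ (intersite), and set $t_j=(j-\nu)\varepsilon$. On functions of $t$, the operator $\Delta$ acts with step $\varepsilon$.

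### 2.2. Continuous limit

The continuum solitons are $Q(t)=\sqrt2\operatorname{sech}t$ and $Q(t)=\tanh t$. They solve $Q''=mf(Q)$.

The unstable manifold of (1) at $Q(-\infty)$ has Poincaré's parametrization. This is an entire solution $\mathcal U$ of $\Delta\mathcal U=h^2f(\mathcal U)$, given for $\operatorname{Re}t\ll0$ by a real power series in $e^{mt}$, with $\mathcal U-Q=O(e^{(m+2)t})$. It satisfies $\mathcal U(t+i\pi)=-\sigma\,\mathcal U(t)$.

By Lemma A.1, $\mathcal U-Q$ and its derivatives are $O(\varepsilon^2)$ for real $t\le\frac12$. Hence the equation
$$\mathcal U(b+t_1)=\sigma\,\mathcal U(b+t_{2\nu-1})\tag{2}$$
has a unique root $b\in[-\frac14,\frac14]$, and $b=O(\varepsilon^2)$. The difference of its two sides has derivative at least $c\varepsilon$ in modulus on this interval.

Put $U(t)=\mathcal U(b+t)$ and $\phi_j=U(t_j)$. By (1) and (2), $\phi_{2\nu-j}=\sigma\phi_j$, and so $\phi_j=Q(t_j)+O(\varepsilon^2e^{-m|t_j|})$. These are the four solitons.

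The stable manifold is parametrized by $S(t)=\sigma U(-t)$. Define
$$D=U-S,\qquad \Theta(t)=D(t+\varepsilon)U'(t)-D(t)U'(t+\varepsilon),\qquad \Omega=\Theta'(t_0).$$
Then $D(t_j)=0$ for all $j$, and $\Omega$ is Lazutkin's invariant of the orbit $\phi$.

### 2.3. Linear stability analysis

Let
$$L_+=-h^{-2}\Delta+\sigma(1-3\phi^2),\qquad L_-=-h^{-2}\Delta+\sigma(1-\phi^2).$$
Nonzero eigenvalues $\lambda$ of the linearized flow correspond to $\ell^2$ solutions of
$$L_-v=u,\qquad L_+u=-zv,\qquad z=\lambda^2.\tag{3}$$
Let $\mathcal H$ be the space of $\ell^2$ sequences with $u_{2\nu-j}=-\sigma u_j$.

Lattice Schrödinger operators with a bounded, uniformly continuous potential converge to their continuum limits in the norm-resolvent sense [16]. Here the limits are Pöschl–Teller operators. In the bright case, $L_+$ has eigenvalues $-3,0$ and $L_-$ has eigenvalue $0$, below the continuum $[1,\infty)$. In the dark case, $L_+$ has eigenvalues $0,\frac32$ below $[2,\infty)$. The eigenvectors alternate in parity.

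Consequently $L_+|_{\mathcal H}$ has one simple eigenvalue $\mu=o(1)$, and the rest of its spectrum lies above $\frac12$. In the bright case $L_-|_{\mathcal H}\ge\frac12$. We write $\chi$ for the unit eigenvector of $\mu$, $\Pi$ for its projection, and $B$ for the inverse of $L_+$ on $\mathcal H\ominus\chi$, extended by $B\chi=0$. The number $-\mu$ is the critical eigenvalue of the parabolic problem studied in [1].

Define $p\in\mathcal H$ by $p_j=U'(t_j)$ for $j<\nu$, with $p_0=\frac{1-\sigma}2U'(0)$ if $\nu=0$. Let $w$ be the bounded solution of $L_-w=p$ with the parity of $p$; it is constructed below. Set
$$M=\langle w,p\rangle,\qquad \lambda_0=\Big(-\frac{\Omega}{h^2M}\Big)^{1/2},\tag{4}$$
taking the root that is positive or positive imaginary. In the dark case also set
$$\alpha=-\lim_{|j|\to\infty}w_j,\qquad \beta=-\frac{\alpha^2}{\sqrt2\,hM}.\tag{5}$$

## 3. Numerical Scheme and Results

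Given a tolerance $\delta$, choose
$$\eta=\frac1{2\pi}\log\frac1\delta+C_1\log\frac1h,\qquad y=\frac\pi2-\varepsilon\eta,\qquad n=\Big\lceil\frac1\varepsilon\Big(\log\frac1\delta+C_2\log\frac1h\Big)\Big\rceil.$$
The *orbit with parameter* $t_*\in\mathbb C$ starts from $Z_j=Q(t_*+t_j)$ and $P_j=Q'(t_*+t_j)$ at $j=-n-1,-n$. It is continued up to $j=1$ by
$$\Delta Z_j=h^2f(Z_j),\qquad \Delta P_j=h^2f'(Z_j)P_j.$$
In the dark case the stored variable is $Z_j+1$.

**Step 1.** Find $b$ by bisection on $t_*\in[-\frac14,\frac14]$ for the equation $Z_1=\sigma Z_{2\nu-1}$, with tolerance $h^{C_3}\delta^2$.

**Step 2.** The orbit with $t_*=b$ gives $\phi$ and $p$. Alongside it, solve $L_-w^\circ=p$ forwards from zero data at $j=-n-1,-n$. On the left half-lattice put
$$w=w^\circ+\alpha\phi,\qquad \alpha=-\frac{w^\circ_1+\sigma w^\circ_{2\nu-1}}{2\phi_1}.$$
This $\alpha$ makes the extension of $w$ by parity a solution at the centre as well. Obtain $M$ and $\|p\|^2$ from running sums of $w^\circ p$, $\phi p$ and $p^2$.

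**Step 3.** From the orbit with $t_*=b+iy$, compute
$$\Omega\approx\frac{2\pi}{\varepsilon}\,\frac{\operatorname{Im}\big[(Z_1-\sigma\bar Z_{2\nu-1})P_0-(Z_0-\sigma\bar Z_{2\nu})P_1\big]}{\sinh(2\pi y/\varepsilon)}.\tag{6}$$

**Step 4.** Using (4) and (5), return $\mu\approx\Omega/(h^2\|p\|^2)$, together with $\lambda\approx\lambda_0$ (bright) or $\lambda\approx\lambda_0-\beta\lambda_0^2$ (dark).

The exponentially small factor in (6) comes from the explicit denominator. It is not produced by subtraction.

### 3.1. Accuracy and Precision Requirements

We use the standard floating-point model with unit roundoff $\mathsf u$ and no underflow or overflow. Elementary functions are evaluated with relative error $O(\mathsf u)$.

**Theorem 1.** *There are constants $h_0,C_1,C_2,C_3$ with the following property. Let $h\le h_0$, $e^{-9/h}\le\delta\le\frac12$ and $\mathsf u\le h^{C_3}\delta^2$. Then, for each of the four solitons, the scheme returns $\mu$ and the real and imaginary parts of the translational eigenvalue on $\mathbb Z$, each with relative error at most $\delta$. It uses $O(h^{-1}\log^2(1/(h\delta)))$ operations and stores $O(1)$ numbers.*

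For smaller $\delta$, the answer itself has a number of digits of order $1/h$. The proof rests on the next statement, which is established in Appendices A and B.

**Proposition 2.** *There is a constant $\rho$ such that, for $\rho+1\le\eta\le\pi/(2\varepsilon)-1$ and $y=\pi/2-\varepsilon\eta$,*
$$\frac{2\pi}\varepsilon\,\frac{\operatorname{Im}\Theta(t_0+iy)}{\sinh(2\pi y/\varepsilon)}=\Omega\,\big(1+O(\eta^Ce^{-2\pi\eta})\big).\tag{7}$$
*Moreover, $D'(t_0)$ and $D'(t_1)$ are $O^*(E)$, and for an absolute constant $\Lambda>0$,*
$$\Omega\sim\sigma\cos(2\pi\nu)\,\frac{4\pi^2\Lambda}{m}\,\varepsilon^{-4}E.\tag{8}$$

Since $S(iy+t_j)=\sigma\overline{U(iy+t_{2\nu-j})}$, the bracket in (6) approximates $\Theta(t_0+iy)$.

Formula (8) is of a known type [9, 12], and we need it to turn absolute errors into relative ones. The constant $\Lambda$ corresponds to the one evaluated as $2534.73$ in [6]. Neither the scheme nor the proofs use its value.

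### 3.2. Parabolic Problem and Bright Solitons

Let $\tilde p_j=U'(t_j)$ for $j\le0$ and $\tilde p_j=S'(t_j)$ for $j\ge1$. Both $U'(t_j)$ and $S'(t_j)$ are annihilated by $L_+$. Hence $L_+\tilde p$ vanishes except for the entries $h^{-2}D'(t_1)$ at $j=0$ and $-h^{-2}D'(t_0)$ at $j=1$.

We have $\Omega=D'(t_1)U'(t_0)-D'(t_0)U'(t_1)$. Also, $p-\tilde p$ is $O^*(E)$ and is supported at $j=0$. It follows that
$$L_+p=O^*(E),\qquad \langle L_+p,p\rangle=h^{-2}\Omega+O^*(E^2).$$
The identity $p=\Pi p+BL_+p$ and (8) then give, for all four solitons,
$$\chi=\frac p{\|p\|}+O^*(E),\qquad \mu=\frac{\Omega}{h^2\|p\|^2}\big(1+O^*(E)\big).\tag{9}$$

In the bright case $w=L_-^{-1}p$ in $\mathcal H$. The continuum identity $L_-(-tQ/2)=Q'$ and the bound $L_-\ge\frac12$ give $hM\to\frac14\int Q^2=1$.

For $|z|\le c$, a solution of (3) in $\mathcal H$ is a multiple of $(1+zBL_-^{-1})^{-1}\chi$. Such a solution exists exactly when
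$$\mu+z\big\langle L_-^{-1}(1+zBL_-^{-1})^{-1}\chi,\chi\big\rangle=0.$$
The inner product equals $M/\|p\|^2+O^*(E)+O(z)$. By Rouché's theorem there is exactly one root in the disc, and it is real by symmetry. This is the translational eigenvalue, and it satisfies
$$\lambda^2=\lambda_0^2\big(1+O^*(E)\big)\sim-\cos(2\pi\nu)\,4\pi^2\Lambda\,h^{-5}e^{-\pi^2/h}.\tag{10}$$

### 3.3. Dark Solitons

The continuous spectrum now reaches the origin. We therefore split the eigenvector into a localized core and a far field, a device used for example in [17]. We treat together $\Gamma=\mathbb Z$ and the lattice $\Gamma=\{|j-\nu|\le(N-1)/2\}$ with Neumann ends and $N\ge h^{-3}$.

**Preliminaries.** On a finite $\Gamma$, the ends lie at $|t_j|=T\ge c/h^2$. A smooth partition of unity shows that $L_+$ still has only one eigenvalue below $1$, the small even one. The implicit function theorem among odd sequences then gives a soliton within $O^*(e^{-2T})$ of $\phi$, which we again call $\phi$.

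Let $\mathcal X$ be the space of even sequences with norm $\sup_je^{c_0|t_j|}|u_j|$, where $c_0\in(0,\frac12)$ is small and fixed. We need two facts.

(a) *The operators $\Pi$ and $B$ have norm $O^*(1)$ on $\mathcal X$.* Both are integrals of the resolvent of $L_+$ over the circle of radius $\frac14$. On that circle, the Combes–Thomas estimate bounds the resolvent kernel by $O^*(e^{-2c_0|t_i-t_j|})$.

(b) *There is a uniformly bounded linear map $g\mapsto(v^\circ,A)$ from $\mathcal X$ to $\mathcal X\times\mathbb C$ such that $L_-(v^\circ+A\mathbf 1)=g$ and $v^\circ$ vanishes at the ends of $\Gamma$.* To see this, solve from the left end:
$$w^\circ_j=h^2\sum_{i<j}(j-i)\big[(\phi_i^2-1)w_i^\circ-g_i\big].$$
Gronwall's inequality bounds $|w_j^\circ|+|w^\circ_{j+1}-w^\circ_j|/h$ by $C\|g\|e^{c_0t_j}$ for $j\le1$. Add a multiple of $\phi$ as in Step 2. This multiple is $O(\|g\|)$ because $\phi_1\asymp h$. Finally, extend evenly and subtract the end value $A$.

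On $\mathbb Z$, fact (b) constructs $w$. Since $L_-\mathbf 1=\phi^2-1=-p+O(\varepsilon^2e^{-2|t_j|})$, it also gives $w=-\mathbf 1+O(\varepsilon^2)$. Therefore
$$hM\to-2\sqrt2,\qquad \alpha\to1,\qquad \beta\to\tfrac14.\tag{11}$$

The restrictions of $p$ and $w$ to a finite $\Gamma$ satisfy their equations up to an additional error $O(e^{-c/h^2})$ in $\mathcal X$. By (a) and (b), the relations (9) thus hold on every $\Gamma$, with the first one in $\mathcal X$. The quantities $\Omega$, $M$, $\alpha$, $\beta$ always denote their values on $\mathbb Z$.

**The secular equation.** Define $a$ and $\kappa$, analytic near $\lambda=0$, by
$$a(2-a)=z,\qquad 2\cosh\kappa-2=h^2a,\qquad \kappa=\frac{h\lambda}{\sqrt2}\big(1+O(\lambda^2)\big).$$
For a free parameter $q$, let
$$\Psi_j=\cosh\big(\kappa(j-\nu)\big)-\frac q\kappa\sinh\big(\kappa|j-\nu|\big).$$
This sequence satisfies the Neumann conditions if $q=\kappa\tanh(\kappa N/2)$. It decays on $\mathbb Z$ if $q=\kappa$ and $\operatorname{Re}\kappa>0$. We call these values of $q$ *admissible*.

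Put $r_-=(L_-+a)\Psi$ and $r_+=(L_+-2+a)\Psi$, where $\Delta\Psi$ is evaluated as on $\mathbb Z$. Since $\Delta\Psi=h^2a\Psi$ away from the centre, $r_\pm$ are analytic in $(z,q)$ and are $O^*(1)$ in $\mathcal X$. Also $r_-=L_-\mathbf 1+O^*(|z|+|q|)$.

Set $v=v^\circ+A\Psi$ and $u=u^\circ-aA\Psi$, and impose
$$L_-v^\circ+Ar_-=u^\circ,\qquad u^\circ=\big(1+aA\langle\Psi,\chi\rangle\big)\chi-B(zv^\circ-aAr_+).$$
By (a) and (b), a Neumann series solves this system for $|z|,|q|\le h^C$. The solution is analytic, is $O^*(1)$, and is real for real $(z,q)$. For admissible $q$ it satisfies
$$L_-v=u,\qquad L_+u+zv=\Phi\chi,\qquad \langle u,\chi\rangle=1,\qquad \Phi:=\mu+z\langle v,\chi\rangle.\tag{12}$$
Thus zeros of $\Phi$ give eigenvalues.

At $z=0$ we have $L_-v=\chi$, and $v$ has outward slope $-Aq$ at both ends. Let $v_*$ and $A_*$ denote $v$ and $A$ at $z=q=0$. Green's formula gives
$$\langle v,\chi\rangle=\langle v_*,\chi\rangle-2h^{-2}qAA_*\qquad(z=0).$$
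By (9), $\|p\|^2\langle v_*,\chi\rangle=M+O^*(E)$ and $\|p\|A_*=-\alpha+O^*(E)$. Hence
$$\Phi=k_0\Big[z\Big(1+\frac{2\sqrt2\,\beta}{h}\,q+R(z,q)\Big)-\lambda_0^2\Big],\qquad k_0=-\frac{\mu}{\lambda_0^2}<0.\tag{13}$$
Here $R$ is analytic, $O^*(1)$, and real for real arguments. Both $R(0,0)$ and $\partial_qR(0,0)$ are $O^*(E)$.

**The infinite lattice.** Put $q=\kappa$. Taking a square root turns $\Phi=0$ into a real power series in $\lambda$ whose sum equals $\lambda_0$. Inverting it gives
$$\lambda=\big(1+O^*(E)\big)\lambda_0-\big(\beta+O^*(E)\big)\lambda_0^2+O^*(1)\lambda_0^3+O^*(\lambda_0^4),$$
where the first three coefficients are real. By (8) and (11),
$$\lambda_0^2\sim-\cos(2\pi\nu)\,2\sqrt2\pi^2\Lambda\,h^{-5}e^{-\sqrt2\pi^2/h}.$$

For the intersite soliton, $\lambda$ is therefore real and
$$\lambda=(\lambda_0-\beta\lambda_0^2)\big(1+O^*(E)\big).\tag{14}$$
For the onsite soliton, $\lambda=\gamma+i\omega$ with
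$$\omega=|\lambda_0|\big(1+O^*(E)\big),\qquad \gamma=\beta|\lambda_0|^2\big(1+O^*(E)\big).\tag{15}$$
In both cases $\operatorname{Re}\lambda>0$. Since $\kappa$ is an odd real series in $\lambda$, also $\operatorname{Re}\kappa>0$. So $q$ is admissible and $\lambda$ is an eigenvalue.

**No other instabilities.** We use the following form of the standard index count [18]:

> Let $(z,u,v)$ solve (3) with $z\ne0$ and $\langle L_-v,v\rangle\le0$. Suppose that $\langle L_+u,u\rangle\le0$ or $L_+>0$. Then every nonzero eigenvalue $z'\notin\{z,\bar z\}$ is negative.

Indeed, symmetry of $L_\pm$ and $z'\neq\bar z$ give $\langle L_+u',u\rangle=\langle L_-v',v\rangle=0$. The operator $L_+$ is invertible and has at most one negative direction. The operator $L_-$ has at most one as well, because $L_-\phi=0$ and $\phi$ changes sign once. Since $L_-v\neq0$ and $u'$ is not a multiple of $u$, it follows that $\langle L_-v',v'\rangle\ge0$ and $\langle L_+u',u'\rangle>0$. The identity $\langle L_+u',u'\rangle=-z'\langle L_-v',v'\rangle$ now forces $z'<0$.

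For nonreal $z$ both forms vanish, so the hypothesis holds. It also holds for the intersite soliton, where $L_+>0$ and $z>0$. Thus (14) and (15) are the only unstable eigenvalues, up to conjugation.

In particular, the onsite growth rate satisfies
$$\gamma\sim\frac{\omega^2}4\sim\frac{\pi^2\Lambda}{\sqrt2}\,h^{-5}e^{-\sqrt2\pi^2/h}.\tag{16}$$
Equations (59) and (62) of the arXiv version of [6] give $\omega^2/(4\sqrt2)$ instead. With their value of $\Lambda$, the prefactor $12508$ should therefore read $17690$. The missing factor $\sqrt2$ equals the sound speed in this normalization. The coefficient $\frac14$ agrees with the equation $\lambda^2\approx\lambda_0^2(1-\lambda/2)$ of Pelinovsky and Kevrekidis [19] for a continuum dark soliton in a weak potential.

### 3.4. Truncated Lattices

Consider the onsite dark soliton on the Neumann lattice with an odd number $N\ge h^{-3}$ of sites. Let $\gamma_N$ be the largest real part of its spectrum. With $\gamma$ and $\omega$ as in (15), put
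$$N_*=\frac{2\sqrt2}{h\gamma}\sim\frac{4}{\pi^2\Lambda}\,h^4e^{\sqrt2\pi^2/h},\qquad s=\frac N{N_*},\qquad \theta=\frac{Nh\omega}{2\sqrt2}\bmod\pi.$$
Representing $\theta$ in $(-\pi/2,\pi/2]$, define
$$\mathcal W=\Big\{0\le s<1,\quad |\theta|<\arccos\sqrt s-\sqrt{s(1-s)}\Big\}.$$

**Theorem 3.** *Let $\mathcal K\subset[0,\infty)\times\mathbb R/\pi\mathbb Z$ be compact and disjoint from the relative boundary of $\mathcal W$. Let $h\le h_0(\mathcal K)$ and $(s,\theta)\in\mathcal K$.*

*(a) If $(s,\theta)\in\mathcal W$, the truncated soliton is spectrally stable: $\gamma_N=0$.*

*(b) Otherwise $\gamma_N=\gamma\big(\operatorname{Re}\xi+O^*(E^{1/2})\big)$, where $\xi$ is the unique solution of*
$$\xi=\tanh(s\xi+i\theta),\qquad\operatorname{Re}\xi>0.\tag{17}$$

*Proof.* Put $\lambda=i\omega+\gamma\xi$ with $\xi$ bounded, and take $q=\kappa\tanh(\kappa N/2)$. Since $N=O^*(E^{-1})$,
$$\kappa N/2=s\xi+i\theta+O^*(E^{1/2})\pmod{i\pi}.$$
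By (15), $z-\lambda_0^2=2i\omega\gamma\xi+O^*(E^2)$ and $2\beta\lambda^3=-2i\omega\gamma+O^*(E^2)$. Away from the poles of $\tanh$, equation (13) therefore becomes
$$\frac{\Phi}{2ik_0\omega\gamma}=\xi-\tanh(s\xi+i\theta)+O^*(E^{1/2}).\tag{18}$$

For $s>0$, the map $\xi\mapsto\tanh(s\xi+i\theta)$ sends the right half-plane into itself and is not injective. By the Denjoy–Wolff theorem [20], exactly one of two cases occurs. Either there is a unique interior fixed point, whose multiplier has modulus less than $1$, or there is a boundary fixed point with angular derivative at most $1$.

Infinity is not fixed. The point $ix$ is fixed when $\theta\equiv\arctan x-sx$, and its derivative is $s(1+x^2)$. The function $\arctan x-sx$ increases on $x^2\le1/s-1$, so the second case occurs exactly on $\overline{\mathcal W}$.

Outside $\overline{\mathcal W}$, the interior fixed point is a simple root. It persists in (18) by Rouché's theorem, and the index count excludes other unstable eigenvalues. This proves (b).

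In $\mathcal W$, including $s=0$, there is a simple root $ix$ with $s(1+x^2)<1$. It persists, and it stays imaginary because $\Phi$ is real for $z<0$. Differentiate (12) along admissible $q$ and pair the result with $u$. At the root this gives
$$\langle L_-v,v\rangle=\frac{d\Phi}{dz}=k_0\big(1-s(1+x^2)+o(1)\big)<0.$$
Hence $\langle L_+u,u\rangle=-z\langle L_-v,v\rangle<0$ as well, and the index count proves (a). ∎

Successive odd values of $N$ sample $\theta$ very finely, and $s$ hardly changes over one period of $\theta$. Among the odd sizes near $sN_*$, the stable fraction therefore tends to
$$\frac2\pi\Big(\arccos\sqrt s-\sqrt{s(1-s)}\Big),\qquad 0<s<1.$$
For $N\ll N_*$, almost every lattice shows no instability at all. The windows close at $s=1$. For large $s$, equation (17) gives $\xi=1-2e^{-2s-2i\theta}+O(se^{-4s})$, so convergence takes place on the scale $N_*$.

The growth rates in Table 1 of [1] give $N_*\approx380$ at $h=1$ and $N_*\approx1150$ at $h=0.9$. Those runs used $N=1000$, so they became unreliable just where $N_*$ overtakes $N$. This comparison is only indicative: these spacings are not known to be below $h_0$, and the lattices in [1] have one extra site on one side.

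### 3.5. Computational Cost and Performance

*Proof of Theorem 1.* The reductions (9), (10), (14) and (15) have relative error $O^*(E)$. This is at most $h\delta$, because $\delta\ge e^{-9/h}$ and $\pi^2>9$. For the same reason, $\eta$ lies in the range of Proposition 2, and $\eta=O(1/h)$ and $n=O(h^{-2})$. Choose $C_1$ so large that the relative error in (7) is at most $h\delta$.

By (7) and (8), the exact numerator of (6) has modulus at least
$$c\,e^{-2\pi\eta}=c\,h^{2\pi C_1}\delta.$$
Appendix C shows that it is computed with absolute error $O^*(\mathsf u_1)$, where $\mathsf u_1=h^{C_3}\delta^2+e^{-2n\varepsilon}$. It also shows that $M$, $\|p\|^2$ and, in the dark case, $\alpha$ have relative error $O^*(\mathsf u_1+e^{-n\varepsilon})$. The powers of $h$ in these bounds do not depend on $C_1,C_2,C_3$.

Since $e^{-n\varepsilon}\le h^{C_2}\delta$, large $C_2$ and $C_3$ make all these relative errors at most $h\delta$. The denominator of (6) has relative error $O(\mathsf u/h)$. Step 4 involves no cancellation; in particular, $\gamma$ is obtained as the product $\beta|\lambda_0|^2$. The total relative error is $O(h\delta)$, which is at most $\delta$ for small $h$.

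Each orbit costs $O(n)$ operations, and $O(\log(1/(h\delta)))$ orbits are used. Only the last few entries and the running sums are stored. ∎

The order of the precision cannot be lowered for a method that rounds its input and output. The output requires $\mathsf u=O(\delta)$. By (10), (14) and (15), replacing $h$ by $h(1+h)$ multiplies $|\lambda|$ by a factor tending to $e^{\sqrt m\pi^2/2}$, so the input requires $\mathsf u=O(h)$.

**Table 1.** Requirements at fixed relative accuracy as $h\to0$.

| | Truncated eigenvalue problem [1] | Present scheme |
|---|---|---|
| Digits | $\propto h^{-1}$ | $O(\log(1/h))$ |
| Sites, bright and intersite dark | $\propto h^{-2}$ | $O(h^{-1}\log(1/h))$ |
| Sites, onsite dark | $\gtrsim h^4e^{\sqrt2\pi^2/h}$ (Theorem 3) | $O(h^{-1}\log(1/h))$ |

## 4. Conclusions

The exponentially small eigenvalues of DNLS solitons can be computed with logarithmically many digits. The cancellation that calls for multiprecision arises from working on the real axis, and one complex orbit removes almost all of it. For the onsite dark soliton, the remaining obstacle is the finite lattice, which must be exponentially long. Treating the far field exactly removes this obstacle too.

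The theorems concern small $h$, and we have not made $h_0$ or $C_1,C_2,C_3$ explicit. No numerical experiments are reported. Explicit constants would show which range of $h$ and $\delta$ is covered by ordinary double precision.

## Appendix A. The Complex-Orbit Formula

For $t=x+iy$, let $d=\min\{1,\max(|\cos y|,-x)\}$ and
$$\mathcal D=\{x\le|\cos y|,\ d\ge\rho_0\varepsilon\}.$$
This set is invariant under left shifts, and on it $|\cosh t|\asymp d\,e^{-x}$.

**Lemma A.1.** *If $\rho_0$ is large, then $|\mathcal U-Q|\le C\varepsilon^2d^{-3}e^{(m+2)x}$ on $\mathcal D$.*

*Proof.* The difference $W=\mathcal U-Q$ satisfies
$$\Delta W-mh^2W=\varepsilon^2qW+F,\tag{A.1}$$
where $F=h^2f(Q)-\Delta Q$ and
$$q=-(6+O(\varepsilon^2))\operatorname{sech}^2t+O\big(|W|(|Q|+|W|)\big).$$
Taylor's formula gives $|F|\le C\varepsilon^4d^{-5}e^{(m+2)x}$; the terms in $e^{mt}$ cancel by the choice of $\varepsilon$. Because $W=O(e^{(m+2)x})$ for each fixed $\varepsilon$,
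$$W(t)=\sum_{l\ge1}\frac{\sinh(ml\varepsilon)}{\sinh(m\varepsilon)}\,(\varepsilon^2qW+F)(t-l\varepsilon).\tag{A.2}$$

Assume that $|q|\le7|\cosh t|^{-2}$ at all the preceding points $t-l\varepsilon$. This holds far to the left. Fix a small $x_0>0$ and distinguish three ranges.

*Range $x\le-x_0$.* The kernel in (A.2) is at most $C\varepsilon^{-1}e^{ml\varepsilon}$, and $\sum\varepsilon|q|\le C$. Gronwall's inequality for $e^{-mx}|W|$ gives the claimed bound.

*Range $-x_0\le x\le-\max(|\cos y|,\rho_0\varepsilon)$.* Here $d=|x|$ and $|q|\le7x^{-2}$. Points in the first range contribute $O(\varepsilon^2)$ to (A.2). For the others the kernel is at most $l\cosh(mx_0)$, and
$$\sum_{l\ge1}l\varepsilon^2(|x|+l\varepsilon)^{-5}=\Big(\frac1{12}+O(\rho_0^{-1})\Big)|x|^{-3}.$$
Hence $\sup|x|^3|W|\le\frac34\sup|x|^3|W|+C\varepsilon^2$, which gives the bound. Summing (A.1) also gives $|W(t+\varepsilon)-W(t)|\le C\varepsilon^3d^{-4}$ in these two ranges.

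*Remaining range.* Here $d=|\cos y|$, and there are at most $2d/\varepsilon+1$ steps. In each step, the quantity $|W|+d\,|W(t+\varepsilon)-W(t)|/\varepsilon$ grows by a factor at most $1+C\varepsilon/d$, plus a term $C\varepsilon^3d^{-4}$. The bound follows again.

The constants do not depend on $\rho_0$. The bound therefore implies $|W|(|Q|+|W|)\le C\rho_0^{-2}|\cosh t|^{-2}$, which restores the assumption on $q$ when $\rho_0$ is large. Induction along each horizontal line completes the proof. ∎

**Two Cauchy formulas.** Let $X$ be analytic on a rectangle of unit width centred horizontally at $\tau$, whose horizontal sides are at distance at least $1$ from $\tau$. Put $\nabla X(\tau)=X(\tau+\frac12)-X(\tau-\frac12)$. Integrating $X$ around the rectangle against $\pi^2\sin^{-2}\pi(\cdot-\tau)$ and $6\pi^4\sin^{-4}\pi(\cdot-\tau)$ gives
$$X'(\tau)=\frac\pi2\int\frac{\nabla X(\tau+ir)}{\cosh^2\pi r}\,dr+\mathcal B_1,\tag{A.3}$$
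$$X'''(\tau)+4\pi^2X'(\tau)=3\pi^3\int\frac{\nabla X(\tau+ir)}{\cosh^4\pi r}\,dr+\mathcal B_2.\tag{A.4}$$
Each horizontal side contributes at most $Ce^{-2\pi l\,\mathrm{dist}}\max|X|$ to $\mathcal B_l$.

**Decay of $D$.** Write
$$t=t_0+\varepsilon\tau,\qquad H=\frac{\pi}{2\varepsilon},\qquad \eta=H-|\operatorname{Im}\tau|,$$
so that $E=e^{-2\pi H}$. We work in $|\operatorname{Re}\tau|\le6$, $\eta\ge\rho$, with $\rho$ large. There $|\cosh t|\asymp\varepsilon\eta$. Lemma A.1 and Cauchy's estimate give $|U|,|S|\le C/(\varepsilon\eta)$ and $|U'|\le C/(\varepsilon\eta)^2$. In particular $|\Delta D|\le C\eta^{-2}|D|$.

The vector
$$X(\tau)=\big(\varepsilon D(t),\ \cosh t\,[D(t+\varepsilon)-D(t)]\big)$$
thus satisfies
$$|X|\le C,\qquad X(0)=0,\qquad |X(\tau+1)-X(\tau)|\le C\eta^{-1}|X(\tau)|,\tag{A.5}$$
with $C$ independent of $\rho$.

Let $J(\eta)=\eta^Ke^{-2\pi\eta}$, where $1\le K\le\rho$. Then $J(\eta+r)\le e^{-5r}J(\eta)$ for $r\ge0$. Splitting the integral at $r=0$ and $r=\operatorname{Im}\tau$ gives
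$$\int_{|r|\le H-\rho}e^{-2\pi|r-\operatorname{Im}\tau|}\,\frac{J(H-|r|)}{H-|r|}\,dr\le\frac3KJ(\eta).$$

Let $M_X$ be the supremum of $|X|/J$ over $|\operatorname{Re}\tau|\le1$. By (A.5), $|X|\le CM_XJ$ on $|\operatorname{Re}\tau|\le4$. For $|\operatorname{Re}\tau|\le1$ and $\eta\ge\rho+1$, formula (A.3) then yields
$$|X'|\le(CM_X/K+C_\rho)J.$$
Integrate from $\tau=0$, and use $|X|\le C$ where $\eta\le\rho+1$. This gives $M_X\le CM_X/K+C_\rho$, with $C$ independent of $K$ and $\rho$. Choosing $K=2C$ and then fixing $\rho$, we obtain
$$|\varepsilon D|\le C_\rho J(\eta),\qquad |\operatorname{Re}\tau|\le4.\tag{A.6}$$
Cauchy's estimate now gives $D'(t_0),D'(t_1)=O^*(E)$.

**The function $\Theta$.** The equations for $U$, $S$ and $U'$ imply
$$\Theta(t)-\Theta(t-\varepsilon)=\sigma h^2U'D^2(3U-D).$$
Hence $\varepsilon^3\Theta$ is bounded and $\nabla(\varepsilon^3\Theta)=O(J^2)$. Formula (A.4), with the same splitting of the integral, gives
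$$(\partial_\tau^3+4\pi^2\partial_\tau)(\varepsilon^3\Theta)=O(\eta J^2).$$
We solve this equation from $\tau=0$, where $\Theta=0$. The right side grows faster than $e^{2\pi|\operatorname{Im}\tau|}$, so variation of constants gives
$$\varepsilon^3\Theta=A_1\sin2\pi\tau+A_2(1-\cos2\pi\tau)+O(\eta J^2)\tag{A.7}$$
for $|\operatorname{Re}\tau|\le1$ and $\eta\ge\rho+1$. Here $A_1=\varepsilon^4\Omega/(2\pi)$, and $A_2$ is real.

Taking real and imaginary parts at $\tau=i(H-\rho-1)$ shows that $A_1,A_2=O(E)$. The imaginary part at $\tau=i(H-\eta)$ gives (7), once (8) is known.

## Appendix B. The Size of $\Omega$

We prove (8). The idea of using positivity of a Borel transform is taken from Gelfreich and Sauzin [21]; see also Suris [22].

**The inner limit.** Let $c_\sigma=i/\sqrt2$ (bright) or $c_\sigma=1$ (dark), so that $c_\sigma^2=-\sigma m/2$. Take any sequence $h\to0$. By Lemma A.1 and Montel's theorem, along a subsequence $A_1/E$ and $A_2/E$ converge, and
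$$c_\sigma\varepsilon\,U(i\pi/2+\varepsilon\zeta)\to V(\zeta)\qquad\text{for }|\arg(-\zeta)|<2\pi/3,\ |\zeta|\text{ large}.$$
The limit satisfies
$$V(\zeta+1)-2V(\zeta)+V(\zeta-1)=2V(\zeta)^3,\qquad V=\zeta^{-1}+O(\zeta^{-3}).\tag{B.1}$$

Since $U(t+i\pi)=-\sigma U(t)$, the function $c_\sigma\varepsilon D$ converges to the even function $G(\zeta)=V(\zeta)+V(-\zeta)$. Along the negative imaginary axis, (A.6) gives $G=O(|\zeta|^Ke^{-2\pi|\zeta|})$. Inserting $\tau=iH+\zeta+\nu$ in (A.7) gives
$$G(\zeta+1)V'(\zeta)-G(\zeta)V'(\zeta+1)=\vartheta e^{-2\pi i\zeta}+O\big(|\zeta|^{2K+1}e^{-4\pi|\zeta|}\big),$$
where
$$\vartheta=\tfrac12c_\sigma^2\cos(2\pi\nu)\lim\frac{iA_1-A_2}{E}.$$

The function $Y=e^{2\pi i\zeta}G/V'$ grows at most polynomially, and
$$Y(\zeta+1)-Y(\zeta)=\vartheta\zeta^4+O\big(|\vartheta||\zeta|^3+e^{-\pi|\zeta|}\big).$$
The kernel in (A.3) has total mass one. It follows that $Y'(-i\eta)=\vartheta\eta^4+O(|\vartheta|\eta^3+e^{-\eta})$. Integrating, we find
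$$G(-i\eta)=\Big[-\frac{i\vartheta}5\eta^3+O\big(|\vartheta|\eta^2+\eta^{-2}\big)\Big]e^{-2\pi\eta}.\tag{B.2}$$

**The Borel transform.** Fix a large $r_0$. Apply Cauchy's formula to $V(\zeta)$ in the left half of $\{|\zeta|>r_0\}$ and to $-V(-\zeta)$ in the right half, and add the results. The jump across the imaginary axis is $G$. Expanding the Cauchy kernel gives $V\sim\sum a_l\zeta^{-l-1}$ in $|\arg(-\zeta)|\le\pi/3$, with
$$a_l=O(r_0^l)-\frac1{2\pi}\int_{|\eta|>r_0}G(i\eta)(i\eta)^l\,d\eta.$$
Therefore $g(k)=\sum a_l(ik)^l/l!$ converges for $|k|<2\pi$. Up to an entire function, it equals $-\pi^{-1}\int_{r_0}^\infty G(-i\eta)\cosh(k\eta)\,d\eta$. By (B.2), as $k\uparrow2\pi$,
$$g(k)=\frac{3i\vartheta}{5\pi}(2\pi-k)^{-4}+O\big(|\vartheta|(2\pi-k)^{-3}+1\big).\tag{B.3}$$

The asymptotic series solves (B.1) formally. With $*$ denoting convolution on $[0,k]$, this means that
$$(1-\cos k)\,g=g*g*g,\qquad g(0)=1,\quad g'(0)=0.$$
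In the resulting recurrence, the Taylor coefficient of $k^l$ is multiplied by $\frac12-\frac3{(l+1)(l+2)}$, which is positive for $l\ge2$. So $g$ is real and does not depend on the subsequence, on $\sigma$ or on $\nu$.

The function $g$ is positive on $[0,2\pi)$, because at a first zero the right side would be positive. Hence $g*g*g$ stays bounded away from zero as $k\uparrow2\pi$, and $g\ge c(2\pi-k)^{-2}$ there. By (B.3), $\vartheta\ne0$ and
$$\Lambda:=\frac{10}3\lim_{k\uparrow2\pi}(2\pi-k)^4g(k)=\frac{2i\vartheta}\pi>0.$$
Taking real parts gives $\lim A_1/E=2\pi\sigma\cos(2\pi\nu)\Lambda/m$. This limit is the same for every subsequence, which proves (8). ∎

## Appendix C. Rounding Errors

Let $x_j=\operatorname{Re}t_*+t_j$. Consider any recurrence
$$\Delta e_j-mh^2e_j=\varepsilon^2q_je_j+F_j,\qquad |q_j|\le C|\cosh(t_*+t_j)|^{-2},$$
with zero starting data. For $j\le1$ we claim that
$$|e_j|\le h^{-C}\sum_{i<j}e^{m(x_j-x_i)}|F_i|.\tag{C.1}$$
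For $x_j\le-1$, this follows from (A.2) and Gronwall's inequality. For $x_j\ge-1$, the quantity $|e_j|+d_j|e_{j+1}-e_j|/\varepsilon$ grows by a factor at most $1+C\varepsilon/d_j$ per step. Since $\sum\varepsilon/d_j\le C\log(1/h)$, the total growth is polynomial.

The exact values of $Z_j-Q(-\infty)$ and $P_j$ are $O^*(e^{mx_j})$. Each floating-point step therefore commits an error $O^*(\mathsf u\,e^{mx_j})$, including the rounding of the coefficients. By Lemma A.1, the starting values have errors $O^*((\mathsf u+e^{-2n\varepsilon})e^{mx_{-n}})$. We regard these as forcing terms in the first two steps.

As long as the error in $Z_j$ is at most $e^{mx_j}$, it obeys a recurrence of the above form. There are $O(h^{-2})$ steps, so (C.1) and induction bound this error by $O^*(\mathsf u_1e^{mx_j})$. The same bound then follows for $P_j$. It also follows for $w^\circ_j$, whose Green's function is no larger than the one in (A.2).

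The computed function in Step 1 is thus within $O^*(\mathsf u_1)$ of the exact one, whose slope is at least $c\varepsilon$ in modulus. So $b$ has error $O^*(\mathsf u_1)$. This acts as a further relative error of the same order in the starting values of Steps 2 and 3. The numerator of (6) consequently has error $O^*(\mathsf u_1)$.

Finally, starting $w^\circ$ at $j=-n$ amounts to deleting the tails of $p$. This changes $w$ by $O^*(e^{-n\varepsilon})$, by $L_-\ge\frac12$ in the bright case and by fact (b) in the dark case. Since $|M|\asymp\|p\|^2\asymp1/h$, $\phi_1\ge ch$, and $\alpha\to1$ in the dark case, the relative error bounds used in Section 3.5 follow. ∎
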